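\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{H\"older K\"ahler metrics with harmonic top Chern form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every K\"ahler class on a compact K\"ahler manifold of dimension $n\geq 3$ contains $C^{1,\beta}$ K\"ahler metrics whose top Chern form is harmonic (hcscK metrics). It also contains $C^{1,\beta}$ metrics whose top Chern form is any prescribed representative of the Euler class. The H\"older exponent lies in a range where the top Chern form, as a current, depends continuously on the metric. We also show that the result fails for exponents larger by $1/(n+1)$, because the Bando-Futaki obstruction then applies.
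\end{abstract}
\maketitle

\section{Introduction}
By Yau's solution of the Calabi conjecture \cite{Yau}, the first Chern form of a K\"ahler metric can be prescribed at will in any K\"ahler class. Much less is known about the higher Chern forms, as Yau has pointed out \cite{Yaupers}. Bando \cite{Ban} found obstructions to their being harmonic, now called the Bando-Futaki invariants. Pingali \cite{Pin} singled out the equation
\begin{equation}\label{hcsck}
c_n(\omega)=\lambda\,\omega^n
\end{equation}
for the top Chern form. He called $\omega$ \emph{hcscK} if $\lambda$ is constant, and \emph{higher extremal} if the gradient of $\lambda$ is holomorphic. This is a fully nonlinear fourth order equation for the potential, and in general it is not elliptic.

The existence results that we know of all start from a symmetric situation. Pingali deformed certain locally symmetric surfaces to hcscK metrics in nearby classes, and found a higher extremal metric on a ruled surface. Sompurkar \cite{Som1} showed that every K\"ahler class on that surface contains a higher extremal metric and no smooth hcscK metric. He then found hcscK metrics there with cone singularities \cite{Som2}, whose top Chern current has extra terms along the singular divisors. Futaki \cite{Fut} studied a related equation, in which the higher Chern forms are a small perturbation of the scalar curvature.

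In this paper we solve \eqref{hcsck}, and the analogue of the Calabi problem for $c_n$, on every compact connected K\"ahler manifold $(X,\omega)$ of dimension $n\geq3$. Our solutions have finite regularity, so we first say what their Chern form is. For $1<\alpha<2$ we write $C^\alpha$ for $C^{1,\alpha-1}$. Regularity refers to the metric, not to its potential.

\begin{theorem}\label{thmcont}
Let $n\geq3$ and $2-\frac{4}{n+1}<\alpha<2$. For every K\"ahler metric $\omega'\in[\omega]$ of class $C^\alpha$ there is a unique current $c_n(\omega')$ with the following property. Whenever smooth K\"ahler metrics $\omega_j\in[\omega]$ are bounded in $C^\alpha$ and converge uniformly to $\omega'$, the forms $c_n(\omega_j)$ converge to $c_n(\omega')$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thmmain}
Let $n\geq3$. Let $\eta$ be a smooth real $(n,n)$-form and $\lambda$ a real number such that $\int_X(\eta+\lambda\omega^n)=\chi(X)$. Suppose that
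\[
2-\frac{4}{n+1}<\alpha<2-\frac{4}{n+\frac{21}{20}}.
\]
Then there are K\"ahler metrics $\omega'\in[\omega]$ of class $C^\alpha$, arbitrarily close to $\omega$ in $C^0$, such that
\[
c_n(\omega')=\eta+\lambda\,(\omega')^n\quad\text{on } X.
\]
In particular, every K\"ahler class contains hcscK metrics of class $C^\alpha$. Likewise, every smooth representative of $c_n(X)$ is the top Chern form of a $C^\alpha$ K\"ahler metric in every K\"ahler class.
\end{theorem}

No stability condition appears, and there is no uniqueness. Even the Bando-Futaki invariant is no obstruction. With slightly more regularity it becomes one again.

\begin{theorem}\label{thmrigid}
Let $n\geq3$ and $2-\frac{3}{n+1}<\alpha<2$. If $[\omega]$ contains an hcscK metric of class $C^\alpha$, then its top Bando-Futaki invariant vanishes. In every dimension $n\geq 3$ there are therefore K\"ahler classes which contain no such metric.
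\end{theorem}

\begin{remark}
The critical exponent for unconditional existence thus lies between $2-4/(n+\frac{21}{20})$ and $2-3/(n+1)$. We do not determine it, and we have not optimised the number $\frac{21}{20}$. Our method says nothing about surfaces, or about which classes contain smooth solutions.
\end{remark}

Theorem \ref{thmmain} is proved by an iteration in the style of Nash \cite{Nash}. Such iterations were applied to the real Monge-Amp\`ere equation by Lewicka and Pakzad \cite{LP} (see also \cite{CHI}), and to the complex $2$-Hessian equation by Dinew and Myga \cite{DM}. Our use of disjoint tubes comes from the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. Theorem \ref{thmcont} is analogous to the results of \cite{BN,BJ,TWQ} on distributional Jacobians, Hessians and hyper-Jacobians. Theorem \ref{thmrigid} is analogous to the conservation half of Onsager's conjecture \cite{CET}.

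The main difficulty can be described heuristically as follows. The error in the equation is the fourth order divergence of a tensor $S$, which we call the stress. The usual step of such an iteration decreases $S$ and increases the curvature $R$ by the same factor. It therefore stops exactly at the exponent $2-\frac4{n+1}$, where theorem \ref{thmcont} does not yet apply. We gain over this by placing the tubes along complex lines on which the holomorphic sectional curvature almost vanishes. For this to be possible, the holomorphic sectional curvature must take both signs at every point and $\ip SR$ must vanish. We restore these two properties at each step.

Section \ref{seccont} proves theorem \ref{thmcont}, sections \ref{secback}--\ref{seciter} prove theorem \ref{thmmain}, and section \ref{secBF} proves theorem \ref{thmrigid}.

\section{The top Chern form of a H\"older metric}\label{seccont}
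Let $\cK$ be the space of tensors $A_{i\bar jk\bar l}$ on $\C^n$ with the symmetries of a K\"ahler curvature tensor. We identify $A$ with the real quartic $A(v)=A_{i\bar jk\bar l}v^i\bar v^jv^k\bar v^l$. For a function $f$ put $f''=(f_{i\bar j})$ and $\Delta f=\tr_\omega f''$, and in a chart put $\partial^4f=(\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}f)$. It is convenient to reverse the usual sign of the curvature, so that
\[
R_{i\bar jk\bar l}=\partial_k\partial_{\bar l}g_{i\bar j}-g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j}.
\]
With $dx=\bigwedge_k\sqrt{-1}dz^k\wedge d\bar z^k$ we have $\fc(\omega):=(-2\pi)^nc_n(\omega)=Q(R)(\det g)^{-1}dx$, where
\[
Q(A)=Q_n(A)=\sum_{\pi_1,\pi_2,\pi_3\in S_n}\operatorname{sgn}(\pi_1\pi_2\pi_3)\prod_{i=1}^nA_{i\,\overline{\pi_1(i)}\,\pi_2(i)\,\overline{\pi_3(i)}} .
\]
We will use the following properties of $Q$.
\begin{enumerate}
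\item[(Q1)] In each monomial, each of $1,\dots,n$ occurs exactly four times as an index.
\item[(Q2)] $Q$ is unchanged when the four slots are permuted. It is multiplied by the determinant when a linear map acts on one slot.
\item[(Q3)] $\ip{dQ(A)}{|v_1|^4}=Q_{n-1}(A|_{v_1=0})$. If $A$ does not involve $v_n$, then $\ip{dQ(A)}{A'}=Q_{n-1}(A)A'(e_n)$.
\end{enumerate}

A \emph{stress} is a tensor field $S$ which pairs with curvature tensors $A$ to give real top forms $\ip SA$. An example is $E=dQ(R)(\det g)^{-1}dx$. It satisfies $\ip ER=n\fc$, and by the second Bianchi identity it is divergence free in each index.

Let $\cD f$ be the derivative of $R$ along $\omega+t\ddb f$. In a unitary frame,
\begin{equation}\label{defD}
(\cD f)_{i\bar jk\bar l}=\nabla_{\bar l}\nabla_kf_{i\bar j}+R_{i\bar mk\bar l}f_{m\bar j}=\nabla_k\nabla_{\bar l}f_{i\bar j}+R_{m\bar jk\bar l}f_{i\bar m}.
\end{equation}
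In a chart with Christoffel symbols $\Gamma$ it has the form
\begin{equation}\label{Dchart}
\cD f=\partial^4f+\Gamma*\partial f''+\Gamma*\Gamma*f''.
\end{equation}
By (Q2), the derivative of $\fc$ along $\omega+t\ddb w$ is
\[
\dot\fc=\ip E{\cD w}-\fc\,\Delta w=E^{i\bar jk\bar l}\nabla_{\bar l}\nabla_kw_{i\bar j}.
\]
Two integrations by parts give an expression that is symmetric in $f$ and $w$. Hence
\begin{equation}\label{var}
\int_Xf\,\dot\fc=\int_XE^{i\bar jk\bar l}w_{i\bar j}f_{k\bar l}=\int_Xw\big(\ip E{\cD f}-\fc\,\Delta f\big).
\end{equation}

We write $\|\cdot\|_s$ for the $C^s$ norm. For a given integer $N\geq4$, convolution in charts with a kernel having enough vanishing moments gives smoothing operators $J_\nu$ such that
\[
\|J_\nu u\|_{s+t}\leq C\nu^t\|u\|_s\quad(t\geq0),\qquad\|u-J_\nu u\|_s\leq C\nu^{-t}\|u\|_{s+t}\quad(0\leq t\leq N).
\]

\begin{proof}[Proof of theorem \ref{thmcont}]
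Put $\kappa=2-\alpha<1$. By the Schauder estimates, $\omega'=\omega+\ddb\phi$ with $\phi\in C^{2+\alpha}$ of mean zero. For large $j$ put $\phi_j=J_{2^j}\phi$ and $\fc_j=\fc(\omega+\ddb\phi_j)$. Then $|\phi_{j+1}-\phi_j|\leq C2^{j(\kappa-4)}$. Along the segment between these two potentials, $|\Gamma|\leq C$ and $|R|\leq C2^{j\kappa}$. So \eqref{Dchart} and \eqref{var} give
\begin{equation}\label{dyadic}
\Big|\int_Xf(\fc_{j+1}-\fc_j)\Big|\leq C2^{j(n\kappa-4)}\|f\|_4+C2^{j((n+1)\kappa-4)}\|f\|_2.
\end{equation}
Since $(n+1)\kappa<4$, the numbers $\int f\fc_j$ converge. The convergence is uniform over sets of metrics that are bounded in $C^\alpha$ and uniformly positive. Each $\int f\fc_j$ is continuous in $\phi\in C^0$, so the limit is continuous on such sets. For smooth $\phi$ the limit is $\int f\fc(\omega')$. The theorem follows.
\end{proof}

\section{A background metric}\label{secback}
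The linear operator that governs the iteration is
\begin{equation}\label{defL}
\cL f=\cL_\omega f=\cD f-\frac{1}{n+1}R\,\Delta f.
\end{equation}
In this section we blow up $\omega$ by a large constant and change it slightly along thin tubes. The result has bounded geometry and almost solves our equation. Moreover, the adjoint of $\cL$ has a uniformly bounded right inverse. We begin by explaining how to keep tubes apart.

\begin{lemma}\label{separate}
Let $n\geq3$. For each integer $D$ there is $r>0$ with the following property. Consider finitely many charts $y_I:U_I\to\C^n$ and unit vectors $v_I\in\C^n$. Assume that each $U_I$ meets at most $D$ others. Assume also that on each overlap $y_J$ is within $r$ of a unitary affine function of $y_I$. Let $y_I'$ be the projection of $y_I$ to $v_I^\perp\cong\C^{n-1}$. Then one can choose a ball $B$ of radius $r$ in each unit lattice cube of each $v_I^\perp$ so that all the tubes $\{y_I'\in B\}\subset U_I$ are disjoint.
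\end{lemma}

\begin{proof}
Put $r=100^{-2D-1}$. Give each overlapping pair $\{I,J\}$ a colour $c\in\{1,\dots,2D\}$, so that pairs with a common member have different colours.

Two complex lines lie in a real hyperplane, because $n\geq3$. So there are real affine functions $l_I,l_J$ with unit gradients, constant along $\C v_I$ and $\C v_J$ respectively, with $|l_I(y_I)-l_J(y_J)|\leq r$ on the overlap. Require the tubes of $I$ to lie in $\{100^cl_I\in[0,\frac14]+\mathbb Z\}$, and those of $J$ to lie in $\{100^cl_J\in[\frac12,\frac34]+\mathbb Z\}$. These sets are disjoint.

Every ball of radius $100^{-c}$ in $v_I^\perp$ contains a ball of radius $100^{-c}/8$ that meets the requirement of colour $c$. Start at the centre of a cube and impose the requirements in increasing order of $c$.
\end{proof}

Let $L$ be large and put $\hat\omega=L^8\omega$. Since $c_n$ is scale invariant, we must find a zero in $[\hat\omega]$ of
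\[
e(\omega')=\fc(\omega')-(-2\pi)^n\big(\eta+\lambda L^{-8n}(\omega')^n\big).
\]
This form always has integral zero.

Choose a maximal $L$-separated set $\{x_i\}$ for $\hat\omega$. Take holomorphic normal coordinates on each $B(x_i,3L)$. The transition maps are unitary affine up to $O(L^{-2})$. Apply lemma \ref{separate} with three copies of each chart and the vectors $e_1,e_2,e_3$.

Fix a function $b$ on $\C^{n-1}$, supported in $\{|y'|\leq r/2\}$ and small in $C^2$, such that $|y'|^2+b$ is a potential of constant non-zero holomorphic sectional curvature near $0$. For instance, cut off $c^{-1}\log(1+c|y'|^2)-|y'|^2$ with $c$ small. Let $0\leq\chi_i\leq1$ be cutoffs on the scale $L$, equal to $1$ on $B(x_i,2L)$ and supported in $B(x_i,3L)$. Let $\phi_*$ be the sum over all tubes of $\chi_i\,b(y'-p)$, where $p$ is the centre of the cross-section. Define
\[
\omega_*=\hat\omega+\ddb\phi_*.
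\]
This metric is as close to $\hat\omega$ in $C^0$ as we wish. It has bounded geometry uniformly in $L$, and its balls of radius $t$ have volume at most $Ct^{2n}$. From now on, norms and $\nabla$ refer to $\omega_*$ unless we say otherwise, and constants do not depend on $L$.

As $L\to\infty$, any sequence of base points has a subsequence along which $(X,\omega_*)$ converges smoothly to a \emph{model}. This is $\C^n$ with the Euclidean metric, modified by potentials $t\,b(y'-p)$, $0\leq t\leq1$, on a locally finite family of disjoint straight tubes. Three of the tubes have $t=1$ and axes $e_1,e_2,e_3$.

We let $\cL$ act on all real $(1,1)$-forms $\zeta$ by putting $\zeta$ in place of $f''$ in \eqref{defL} and in the first expression of \eqref{defD}. The trace of $\cL\zeta$ over $k,\bar l$ is the Laplacian of $\zeta$ plus a term of order zero. So Aronszajn's unique continuation theorem \cite{Aro} applies: a solution of $|\nabla^*\nabla\zeta|\leq C|\zeta|$ on a connected manifold that vanishes on an open set vanishes everywhere.

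\begin{lemma}\label{liouville}
On a model, a closed real $(1,1)$-form $\zeta$ with $\cL\zeta=0$ is zero.
\end{lemma}

\begin{proof}
Write a tube with $t=1$ as $M\times\C$, with axial coordinate $y_n$. Let $M_0\subset M$ be a ball on which $R_{i\bar jk\bar l}=c(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$ in unitary frames, with $c\neq0$. Put $u=\tr\zeta/(n+1)$ and $s=\zeta_{n\bar n}$. We first work on a slice $M_0\times\{y_n\}$, with indices tangent to $M_0$.

Differentiate the second expression in \eqref{defD} and use the Bianchi identity. We find that $R_{m\bar jk\bar l}T^m_{ip}$ is symmetric in $k$ and $p$, where
\[
T^m_{ip}=\nabla_p\zeta_{i\bar m}-\delta_{im}u_p-\delta_{pm}u_i.
\]
Contracting $k$ with $l$ gives $(n-1)T^j_{ip}=\delta_{pj}T^k_{ik}$. Since $T$ is symmetric in $i,p$ and $n-1\geq2$, it follows that $T=0$. The equation $\cL\zeta=0$ now reads
\[
\delta_{ij}u_{k\bar l}+\delta_{kj}u_{i\bar l}+c(\zeta_{i\bar j}-u\delta_{ij})\delta_{kl}+c(\zeta_{k\bar j}-u\delta_{kj})\delta_{il}=0.
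\]
Taking $i=k=l\neq j$ in every unitary frame shows that $\zeta|_{M_0}$ is a multiple of the metric. The multiple is constant because $\zeta$ is closed. Then $T=0$ makes $u$ constant, and the last equation shows that the multiple is $u$. Taking the trace gives $s=2u$.

The $n\bar nk\bar l$ components of $\cL\zeta=0$ say that $s$ is pluriharmonic on $M\times\{y_n\}$. Hence it is constant on the whole slice. The form $\zeta'=\zeta|_M-\frac s2g_M$ therefore satisfies $\cD_M\zeta'=R\tr\zeta'/(n+1)$. It vanishes on $M_0$, so by unique continuation it vanishes on $M$.

The complement of the tubes of radius $r/2$ is flat and connected, and $\zeta$ is real analytic there. On this set we therefore have $\zeta|_{e_l^\perp}=\frac12\zeta_{l\bar l}\,\mathrm{Id}$ for $l=1,2,3$. In particular $\zeta_{2\bar2}=\frac12\zeta_{1\bar1}$ and $\zeta_{1\bar1}=\frac12\zeta_{2\bar2}$, and likewise for the other pairs. So $\zeta$ vanishes on all three hyperplanes, and hence $\zeta=0$ on the flat part. Unique continuation finishes the proof.
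\end{proof}

For a pair of tensor densities $P=(P_0,P_1)$ we put $P[f]=\int_X\ip{P_0}{f''}+\ip{P_1}{\nabla f''}$.

\begin{proposition}\label{background}
Let $0<\vartheta<1$ and let $L$ be large.
\begin{enumerate}
\item[(a)] There is $P$ with $\int f\,e(\omega_*)=P[f]$ for all $f$, and $\|P\|_k\leq C_k/L$ for all $k$.
\item[(b)] There is a linear map $\cR$ from pairs to stresses such that $\int\ip{\cR P}{\cL_{\omega_*}f}=P[f]$ and $\|\cR P\|_{k+1+\vartheta}\leq C_k\|P\|_{k+\vartheta}$ for all $k\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Integrate the middle expression of \eqref{var} along $\hat\omega+t\ddb\phi_*$. On a tube of a model, the coefficient $E^{i\bar jk\bar l}(\phi_*)_{i\bar j}$ vanishes by (Q1), because only $k$ and $l$ can be axial indices. Locally our data differ from a model by $O(1/L)$ in every $C^k$. So this coefficient is $O(1/L)$.

The change in the volume term contributes $O(L^{-8n})$. Finally, $e(\hat\omega)=\ddb u\wedge\omega^{n-1}$ for a function $u$ that does not depend on $L$. This contributes $O(L^{-8(n-1)})$.

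(b) On real $(1,1)$-forms let $\mathcal B(\zeta,\xi)=\re\int\ip{\cL\zeta}{\cL\xi}+\ip{d\zeta}{d\xi}$. We claim that
\begin{equation}\label{coercive}
\|\zeta\|^2_{W^{2,2}}\leq C\,\mathcal B(\zeta,\zeta).
\end{equation}
By ellipticity it is enough to bound the $L^2$ norm. Suppose instead that $\mathcal B(\zeta_j,\zeta_j)\leq j^{-1}\|\zeta_j\|_{L^2}^2$, with $\zeta_j\neq0$ and $L_j\to\infty$. Averaging over $x\in X$ gives points $x_j$ such that
\[
\int_Xe^{-d(x_j,\cdot)}\big(|\zeta_j|^2+j|\cL\zeta_j|^2+j|d\zeta_j|^2\big)\leq C\int_{B(x_j,1)}|\zeta_j|^2.
\]
Normalise the last integral to be $1$. By interior estimates and Rellich's theorem, a subsequence converges to a non-zero closed solution of $\cL\zeta=0$ on a model. This contradicts lemma \ref{liouville}, and proves \eqref{coercive}.

Now solve $\mathcal B(\zeta,\xi)=\int\ip{P_0}\xi+\ip{P_1}{\nabla\xi}$ for all $\xi$. Let $\cR P$ be the stress $A\mapsto\re\ip{\cL\zeta}A\,dV$. Taking $\xi=\ddb f$ gives the required identity.

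For the estimate, fix $x$ and let $h$ be a smoothing of $d(x,\cdot)$ with bounded first and second derivatives. Take $\xi=e^{-2\epsilon h}\zeta$. Then $\mathcal B(\zeta,\xi)$ differs from $\mathcal B(e^{-\epsilon h}\zeta,e^{-\epsilon h}\zeta)$ by at most $C\epsilon\|e^{-\epsilon h}\zeta\|^2_{W^{2,2}}$. For a fixed small $\epsilon$, \eqref{coercive} gives
\[
\|e^{-\epsilon h}\zeta\|_{W^{2,2}}\leq C\|e^{-\epsilon h}P\|_{L^2}\leq C\|P\|_0.
\]
The equation for $\zeta$ is a fourth order elliptic system with right-hand side $P_0+\nabla^*P_1$. The interior Schauder estimates near $x$ give $\|\zeta\|_{k+3+\vartheta}\leq C_k\|P\|_{k+\vartheta}$.
\end{proof}

\section{Perturbation formulae}\label{secpert}
In this section we show that the error $e(\omega)$ can be tracked through a stress alone. From here until section \ref{secBF}, the letter $\omega$ stands for the current metric in $[\omega_*]$.

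Given $\alpha$ as in theorem \ref{thmmain}, fix $\kappa$ and $\vartheta$ with
\[
\frac{4}{n+\frac{21}{20}}<\kappa<2-\alpha<\frac4{n+1},\qquad\vartheta=\frac{\alpha-1}2.
\]
Note that $2<n\kappa<4$ and $0<\vartheta<(1-\kappa)/2$. One step of the iteration has a large parameter $\Lambda$, and we put
\[
K=\Lambda^\kappa,\qquad\delta=K^n\Lambda^{-4},\qquad\tau=K/\Lambda,\qquad\sigma=\Lambda^\varsigma,\qquad\mu=\sigma\Lambda.
\]
Here $K$ will be the size of the curvature and $\delta$ that of the stress.

We write $u=O(M;\nu)$ if $\|u\|_k\leq C_kM\nu^k$ for all $k$, with $C_k$ independent of $\Lambda$ and $L$. We write $u=\tO(M)$ if $u=O(\sigma^CM;\mu)$ for some $C$ that depends only on $n$. Only finitely many such exponents $C$ occur. We fix $\varsigma>0$ so small that $\sigma^{C+4}\tau\mu^\vartheta$ and $\sigma^C\Lambda^{\kappa+\alpha-2}$ are negative powers of $\Lambda$ for all of them.

We use three definitions, in which $\epsilon_0>0$ is a small constant.
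\begin{itemize}
\item A metric $\omega=\omega_*+\ddb\phi$ is \emph{controlled} if $\|\phi\|_{2+\alpha}\leq\epsilon_0$ and $\nabla^4\phi=\tO(K)$.
\item A functional of $f$ is \emph{negligible} if it equals $P[f]$ with $P=\tO(\delta\tau)$. The sign $\equiv$ means equality modulo negligible functionals.
\item A pair $(\omega,S)$ is \emph{admissible} if $\omega$ is controlled, $S=\tO(\delta)$, and $\int f\,e(\omega)\equiv\int\ip S{\cL_\omega f}$.
\end{itemize}

Suppose that $\omega$ is controlled, $S=\tO(\delta)$ and $w=\tO(K\Lambda^{-4})$. Put $u=\Delta f$. By the Leibniz rule,
\[
\cD(wu)=u\,\cD w+\sum_{j=1}^4\tO(K\Lambda^{-j})*\nabla^ju.
\]
Pair this with $S$ and integrate the $j$th term by parts $j-1$ times. This leaves $\tO(\delta\tau)*\nabla u$, and so
\begin{equation}\label{comm}
\int\ip S{\cD(w\Delta f)}\equiv\int\ip S{\cD w}\Delta f.
\end{equation}
The same holds in a chart with $\partial^4$ in place of $\cD$.

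\begin{lemma}\label{perturb}
Let $(\omega,S)$ be admissible, let $w=\tO(K\Lambda^{-4})$, and put $\omega_t=\omega+t\ddb w$. If $\omega_1$ is controlled, then $(\omega_1,S+\Sigma)$ is admissible, where $\Sigma=\int_0^1wE_{\omega_t}\,dt$.
\end{lemma}

\begin{proof}
We have $\nabla^3w=\tO(\tau)$ and $\nabla^2w=\tO(\tau/\Lambda)$. By \eqref{Dchart}, $(\cD_t-\cD)f$ is a combination of $f''$ and $\nabla f''$ with coefficients $\tO(\tau)$. Also
\[
\cD_tw=\cD w+\tO(\tau^2),\qquad R_t=R+t\,\cD w+\tO(\tau^2).
\]
Since $wE_t=\tO(\delta)$ and $w\fc_t=\tO(\delta K)$, formula \eqref{var} gives
\begin{equation}\label{step1}
\int f(\fc_1-\fc_0)\equiv\int\ip\Sigma{\cD f}-\int I\,\Delta f,\qquad I=\int_0^1w\,\fc_t\,dt.
\end{equation}
The term with $I$ is too large to be negligible, so we compute it. From $\ip{E_t}{R_t}=n\fc_t$ we get
\[
\frac d{dt}(t\fc_t)=\fc_t+\ip{E_t}{t\cD_tw}-t\fc_t\Delta_tw=(n+1)\fc_t-\ip{E_t}R+\tO(K^n/\Lambda).
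\]
Hence $(n+1)I=w\fc_1+\ip\Sigma R+\tO(\delta\tau)$, and \eqref{step1} becomes
\begin{equation}\label{step2}
\int f(\fc_1-\fc_0)\equiv\int\ip\Sigma{\cL f}-\frac1{n+1}\int w\,\Delta f\,\fc_1.
\end{equation}

To evaluate the last integral, use $w\Delta f$ as the test function in \eqref{step1} and in the definition of admissibility. If $P_0=\tO(\delta K)$ and $P_1=\tO(\delta)$, then $P[w\Delta f]$ is negligible. Indeed, moving all derivatives off $\Delta f$ leaves the coefficient $\tO(\delta K^2\Lambda^{-2}+\delta K\Lambda^{-1})$. The terms with $\eta$ and $\lambda$ have coefficients $\tO(K\Lambda^{-4})$, and $K\Lambda^{-4}\leq\delta\tau$. So by \eqref{comm},
\[
\int w\,\Delta f\,\fc_1\equiv\int\ip{S+\Sigma}{\cD(w\Delta f)}\equiv\int\ip{S+\Sigma}{\cD w}\Delta f.
\]
The functional $\int f(\omega_1^n-\omega^n)$ also has coefficients $\tO(K\Lambda^{-4})$, so it is negligible. Combining these facts with \eqref{step2},
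\[
\int f\,e(\omega_1)\equiv\int\Big\langle S+\Sigma,\ \cL f-\frac{\cD w\,\Delta f}{n+1}\Big\rangle\equiv\int\ip{S+\Sigma}{\cL_{\omega_1}f}.\qedhere
\]
\end{proof}

Let $z$ be a holomorphic chart with uniform bounds. A stress $U=\tO(\delta)$ supported in $\{|z|\leq C/\Lambda\}$ is \emph{null} if $\int\ip U{\partial^4f}=0$ for all $f$.

\begin{lemma}\label{null}
Let $U$ be null. Let $\omega$ be a controlled metric whose Christoffel symbols in the chart are $\tO(\tau)$ on that ball. Then $\int\ip U{\cL_\omega f}$ is negligible, with coefficients supported in the support of $U$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a local potential of $\omega$ minus its cubic Taylor polynomial at $0$. On the ball, $\Phi=\tO(K\Lambda^{-4})$ and $R=\partial^4\Phi+\tO(\tau^2)$. By \eqref{Dchart} and \eqref{comm},
\[
-(n+1)\int\ip U{\cL f}\equiv\int\ip U{\partial^4\Phi}\Delta f\equiv\int\ip U{\partial^4(\Phi\Delta f)}=0.\qedhere
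\]
\end{proof}

Thus a sum of null stresses whose supports have bounded overlap may be subtracted from an admissible pair. Finally, we remove the negligible terms.

\begin{lemma}\label{exact}
Fix $N$. Let $\epsilon_0$ be small and $\Lambda$ large, depending on $N$. If $(\omega,S)$ is admissible, then there is a smooth stress $S'$ with $\int f\,e(\omega)=\int\ip{S'}{\cL_\omega f}$ for all $f$, and $\|S'-S\|_k\leq\delta\sigma^{-4}\mu^k$ for $k\leq N$.
\end{lemma}

\begin{proof}
In $\cL_\omega f-\cL_{\omega_*}f$, the fourth derivatives of $\phi$ occur linearly and multiply only $f''$. After one integration by parts, any stress $T$ therefore satisfies
\[
\int\ip T{\cL_\omega f-\cL_{\omega_*}f}=(\mathcal ET)[f],\qquad\mathcal ET=F_0*T+F_1*\nabla T.
\]
Here the $F_j$ are smooth functions of the point and of $(\nabla^2\phi,\nabla^3\phi)$ which vanish when $\phi=0$.

The norm $|P|=\|P\|_\vartheta+\mu^{-N}\|P\|_{N+\vartheta}$ is submultiplicative up to a constant, and $|F_j|\leq C(\epsilon_0+\sigma^CK\mu^{\vartheta-1})$. So $\mathcal E\cR$ has norm at most $\frac12$, by proposition \ref{background}(b). If $P[f]$ is the negligible term in the definition of admissibility, take
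\[
S'=S+\cR(1+\mathcal E\cR)^{-1}P.
\]
The estimate follows by interpolation from $|P|\leq C\sigma^C\delta\tau\mu^\vartheta$.

For smoothness, note that the $F_j$ are smooth, and that
\[
\|\mathcal E\cR P\|_{k+\vartheta}\leq C_k\|F\|_0\|P\|_{k+\vartheta}+C_k(F)\|P\|_{k-1+\vartheta}.
\]
We need not make $C_k\|F\|_0$ small for every $k$. Instead, truncate the Neumann series. This gives a smooth stress, and a smooth remainder $P'[f]$ with $|P'|$ as small as we like. The operator $\cL_\omega$ on functions has injective symbol and smooth coefficients. By the full series, $P'[\,\cdot\,]$ vanishes on its kernel. So we may solve $\cL_\omega^*\cL_\omega u=P'[\,\cdot\,]$ and add the smooth stress $\cL_\omega u$, whose $C^N$ norm tends to zero with $|P'|$.
\end{proof}

\section{Making the holomorphic sectional curvature indefinite}\label{secindef}
Fix $0<a<\kappa$. In this section and the next we start from an admissible pair $(\omega,S)$ with
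\begin{equation}\label{start}
\nabla^4\phi=O(K\Lambda^{-a};\Lambda),\qquad S=O(\delta;\Lambda),
\end{equation}
and $\Lambda$ is large. Our aim here is a metric whose curvature is indefinite everywhere and orthogonal to the stress.

We first rescale. At each point choose holomorphic coordinates $z$ in which $g=\mathrm{Id}$ and $\partial g=0$ at the centre. They have uniform bounds because $\|\phi\|_3\leq C$. The Christoffel symbols of $\omega$, and of all the perturbations below, satisfy the hypothesis of lemma \ref{null} in these charts. Put $y=\Lambda z$. In sections \ref{secindef} and \ref{sectubes}, distances and derivatives refer to $y$. We measure potentials in units of $K\Lambda^{-4}$, the $z$-components of curvature in units of $K$, and those of stresses in units of $\delta$.

In these units $R=O(\Lambda^{-a};1)$ and $S=O(1;1)$. On balls of bounded radius the following hold, up to errors $O(\Lambda^{-1};1)$. Transition maps are unitary affine, and $R$ is $\partial^4$ of a function. For $w=O(1;1)$, lemma \ref{perturb} replaces $(R,S)$ by
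\begin{equation}\label{flat}
\big(R+\partial^4w,\ S+\Sigma(R,w)\big),\qquad\Sigma(R,w)=\int_0^1w\,dQ(R+t\,\partial^4w)\,dt.
\end{equation}
For $w=O(1;\sigma)$ the same formula holds up to errors $O(\sigma^C\Lambda^{-1};\sigma)$. Every constant in this section is chosen before $\Lambda$, so these errors do not affect the strict inequalities below.

Call $A\in\cK$ \emph{indefinite} if it takes both signs, and \emph{good} if it is also irreducible as a real polynomial. Both conditions are open. If the restriction of $A$ to a complex hyperplane is good, then $A$ is good.

\begin{proposition}\label{prepare}
By a perturbation $w_1=O(1;1)$, and by subtracting null stresses, we can reach an admissible pair $(\omega_1,S_1)$ with the following properties. Both $R_1$ and $S_1$ are $O(1;1)$, the curvature $R_1$ takes values in a fixed compact set of good forms, and $\ip{S_1}{R_1}=O(\Lambda^{-1};1)$.
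\end{proposition}

We need two lemmas. The first is a uniform transversality statement, proved by the colouring method of Donaldson \cite{Don}.

\begin{lemma}\label{generic}
Let $Z$ be a closed $U(n)$-invariant semialgebraic set of $k$-jets of real functions, of codimension greater than $2n$. Let $\psi=O(1;1)$ and $\epsilon>0$. After a change of $\psi$ by $O(\epsilon;1)$, its $k$-jets stay at a distance from $Z$ that is bounded below independently of $\Lambda$ and $L$.
\end{lemma}

\begin{proof}
Cover $X$ by unit balls, divided into a bounded number of families in each of which the doubled balls are disjoint. On each ball of the first family, add a cutoff times a polynomial of degree at most $k$ and size at most $\epsilon$.

The $c$-neighbourhood of a bounded part of $Z$ has volume $O(c^{2n+1})$ \cite{YC}. The unit ball is covered by $O(c^{-2n})$ balls of radius $c$. So the polynomials for which the jet comes within $c$ of $Z$ somewhere on the ball form a set of measure $O(c)$. For small $c$ we can avoid this set.

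Treat the remaining families in turn, each time with $\epsilon$ much smaller than the previous $c$.
\end{proof}

\begin{lemma}\label{wave}
On $\C^m$, $m\geq2$, let $A=O(1;1)$ be a field of curvature tensors and $\chi$ a cutoff. Put $w=s\chi k^{-2}\cos k(y_1+\bar y_1)$. Write $Q_m$ also for its polarisation. As $k\to\infty$, uniformly for bounded $s$,
\begin{gather*}
\int w\,Q_m\big(A^{m-j},(\partial^4w)^j\big)\to0\qquad(j\neq1),\\
\int w\ip{dQ_m(A)}{\partial^4w}\to\frac{s^2}2\int\chi^2Q_{m-1}(A|_{v_1=0}).
\end{gather*}
Consequently $\int b\,Q_m(\partial^4b)$ takes both signs on $C_c^\infty(\C^m)$.
\end{lemma}

\begin{proof}
A component of $\partial^4w$ with $i$ indices equal to $1$ is $O(k^{i-2})$. By (Q1), the first integrand is $O(k^{-2})$ for $j\neq1$. The second limit follows from (Q3) and $\partial^4w=s\chi k^2\cos k(y_1+\bar y_1)\,|v_1|^4+O(k)$.

Since $dQ_m(\partial^4b)$ is divergence free, the derivative of $\int b\,Q_m(\partial^4b)$ in the direction $w$ is $(m+1)\int w\,Q_m(\partial^4b)$. So replacing $b$ by $b+w$ changes the integral by
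\[
\tfrac{m+1}4s^2\int\chi^2Q_{m-1}(\partial^4b|_{v_1=0})+o(1).
\]
Choose $b=\sum\pm|y_j|^4$ on the support of $\chi$, so that this has the desired sign. Then take $s$ large.
\end{proof}

\begin{proof}[Proof of proposition \ref{prepare}]
\emph{Step 1: a phase function.} Consider the $2$-jets with $d\psi\neq0$ whose real Hessian vanishes on $H=\ker\partial\psi$. They have codimension $(n-1)(2n-1)>2n$. Degenerate critical jets have codimension $2n+1$. By lemma \ref{generic} there is $\psi=O(1;1)$ whose jets stay away from the closures of both sets.

The critical points of $\psi$ are uniformly non-degenerate, so they are $d$-separated for a fixed $d>0$. Extend them to a maximal $d$-separated set $\{x_i\}$. Outside the balls $B(x_i,d/5)$, $|d\psi|$ is bounded below.

Put
\[
A_*(v)=\Big|\sum v_j^2\Big|^2-\tfrac12|v|^4.
\]
On unit vectors $|A_*|\leq\frac12$. Since $n\geq3$, every complex hyperplane contains a real unit vector and an isotropic one. So $A_*$ takes both values $\pm\frac12$ on the unit sphere of every hyperplane.

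Choose $u=O(1;1)$ equal to $A_*(y)/4$ on each $B(x_i,d/3)$, in the chart centred at $x_i$. Then $\partial^4u=A_*$ there. Let $0\leq\theta\leq1$ be a cutoff that vanishes on the balls $B(x_i,d/5)$ and equals $1$ outside the balls $B(x_i,d/4)$.

\emph{Step 2: indefiniteness.} Let $\beta$ be a small constant $\beta_0>0$ times the trace of $\psi''|_H$. Put
\[
w=u-M\theta\,m^{-2}\Big(\cos m\psi+\frac\beta9\sin3m\psi\Big),\qquad p(t)=\cos t+\beta\sin3t.
\]
Let $\nu\perp H$ satisfy $\partial\psi(\nu)=1$. For a unit vector $v\in H$ and bounded $\xi\in\C$, the chain rule gives
\begin{gather*}
\partial^4w(v+m^{-1/2}\xi\nu)=\partial^4u(v)+M\theta\,q(v,\xi)+O(m^{-1/2}),\\
q=p''|\xi|^4+p'\big(4\psi_{v\bar v}|\xi|^2+2\re(\psi_{vv}\bar\xi^2)\big)+p\,\big(2\psi_{v\bar v}^2+|\psi_{vv}|^2\big).
\end{gather*}
Here $p$ and its $t$-derivatives are evaluated at $t=m\psi$. Let $C_0$ be an upper bound for $2\psi_{v\bar v}^2+|\psi_{vv}|^2$. We claim that for small $\beta_0$ and all $t$,
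\begin{equation}\label{claim}
\sup_{v,\xi}q>0,\qquad\text{and}\qquad\sup_{v,\xi}q\geq4C_0|p|\quad\text{if }p<0.
\end{equation}
If $p''>0$, the supremum is infinite. If $p>0$, take $\xi=0$ and use the fact that the Hessian of $\psi$ does not vanish on $H$.

In the remaining case $p\leq0$ and $p''\leq0$, so $|p|+|p''|=8\beta\sin3t$. Hence $p$, $p''$ and $\cos t$ are $O(\beta_0)$, and $p'=\sin3t+O(\beta_0)$ is close to $\pm1$. In particular $p'\psi''|_H$ has non-negative trace. So either this form has a positive eigenvalue, or it vanishes and some $\psi_{vv}$ does not. By compactness, for some $v$ and $|\xi|=1$ the middle term of $q$ is at least a positive constant that does not depend on $\beta_0$. The other two terms are $O(\beta_0)$. This proves \eqref{claim}.

Fix $\beta_0$. By compactness $\sup q$ has a positive lower bound. Choose $M$ so large that $\partial^4u(v)+Mq$ takes a positive value wherever $\theta=1$.

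Where $0<\theta<1$ we have $\partial^4u=A_*$. For every $s\geq0$, the function $A_*(v)+sq$ takes a positive value. Indeed, if $p\geq0$ or $sC_0|p|<\frac12$, take $\xi=0$ and $A_*(v)=\frac12$. Otherwise $s\sup q\geq2$, by \eqref{claim}.

Replacing $t$ by $t+\pi$ changes the sign of $q$, so the same argument gives negative values. The parameters range over a compact set, so the margins are uniform and $\xi$ may be kept bounded. For a fixed large $m$, the tensor $\partial^4w$ therefore takes values in a compact set of indefinite forms.

\emph{Step 3: goodness.} Consider the two forms
\[
\re(v_2^2\bar v_3^2)+\sum_{j>3}|v_j|^4,\qquad|v_2|^4-|v_3|^4+\sum_{j>3}|v_j|^4
\]
on $\{v_1=0\}$. They are indefinite, and $Q_{n-1}$ is positive on the first and negative on the second.

The real factors of a circle invariant polynomial are circle invariant. So a reducible curvature form on $\C^m$ is a product of two Hermitian forms. These products have codimension at least $(m(m+1)/2)^2-2m^2+1$. This number is positive for $m\geq2$, and greater than $2m$ for $m\geq3$. Perturb the two forms to good forms $A^\pm$ on $\{v_1=0\}$, and regard them as forms on $\C^n$.

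The set of indefinite forms is path connected. Indeed, subtracting multiples of $|v|^4$ retracts it onto the non-zero forms of mean zero on the sphere. Take a path $A_t$ in it from $A_*$ to $A^\pm$, and a point $y^\pm\in B(x_i,d/5)$. Add $\frac14(A_t-A_*)(y-y^\pm)$ to $w$, where $t$ is a very slowly varying function of $\log|y-y^\pm|$. We take $t=1$ near $y^\pm$ and $t=0$ outside a small ball. Then $\partial^4w$ is as close to $A_t$ as we like. (This logarithmic cutoff is the usual device for local flexibility; see \cite{BH}.) We thus arrange that $\partial^4w=A^\pm$ on balls $B_i^\pm\subset B(x_i,d/5)$ of a fixed radius.

Finally apply lemma \ref{generic} to $w$, with $Z$ the set of $4$-jets for which $\partial^4w$ is reducible. Perturb the pair by $w$ and keep the names $R,S$. Now $R$ takes values in a compact set of good forms. On $B_i^\pm$ its restriction to $\{v_1=0\}$ is close to $A^\pm$.

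\emph{Step 4: the local averages of $\ip SR$.} Take a partition of unity $\chi_i=O(1;1)$, with $\chi_i=1$ on $B(x_i,d/5)$ and support in $B(x_i,2d)$. The numbers $\int\chi_i\ip SR$, computed in the chart at $x_i$, are bounded.

Perturb by a wave $w$ as in lemma \ref{wave}, supported in $B_i^+$ or in $B_i^-$. Only the $i$th number changes. Integration by parts gives $\int\ip S{\partial^4w}\to0$. In $\ip{\Sigma(R,w)}{R+\partial^4w}$, the part that is linear in $\partial^4w$ is $\frac{n+1}2w\ip{dQ(R)}{\partial^4w}$. So the change is
\[
\frac{n+1}4s^2\int\chi^2Q_{n-1}(R|_{v_1=0})+o(1),
\]
and we can choose its sign. For a fixed large $k$, the intermediate value theorem gives a bounded $s$ for which $\int\chi_i\ip SR=0$. Do this for every $i$. The restriction of $R$ to $\{v_1=0\}$ changes by $O(k^{-2})$. So $R$ still takes values in a fixed compact set of good forms. This is our $R_1$.

\emph{Step 5: pointwise orthogonality.} Since it has integral zero, we can write $\chi_i\ip S{R_1}=\re\partial_pY^p$, with $Y=O(1;1)$ supported in $B(x_i,3d)$.

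On tensors $V$ that are antisymmetric in $p,k$, consider the map $V\mapsto V^{pki\bar j\bar l}A_{i\bar jk\bar l}\in\C^n$. If it is not onto, then $\xi_pA_{i\bar jk\bar l}=\xi_kA_{i\bar jp\bar l}$ for some covector $\xi\neq0$. This forces $A(v)=c|\xi(v)|^4$, which is not indefinite. So there is $V=O(1;1)$, supported where $Y$ is, with $V^{pki\bar j\bar l}(R_1)_{i\bar jk\bar l}=Y^p$.

Define $U_i$ by $\ip{U_i}A=\re(\partial_pV^{pki\bar j\bar l}A_{i\bar jk\bar l})$. It is null, by the antisymmetry of $V$. By the Bianchi identity, $\ip{U_i}{R_1}=\chi_i\ip S{R_1}+O(\Lambda^{-1};1)$. Take $S_1=S-\sum U_i$.
\end{proof}

\section{Cancelling the stress}\label{sectubes}
We keep the units of section \ref{secindef}, and put $\rho=\sigma^{-21/(5n)}$. We now increase the curvature by the factor $\sigma^{4/n}$ and reduce the stress to $\rho$. What matters is that $\rho\,\sigma^{4/n}$ is small.

\begin{proposition}\label{cancel}
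By a perturbation $w_2=O(\sigma^{4/n-4};\sigma)$ of $(\omega_1,S_1)$, and by subtracting null stresses, we can reach an admissible pair $(\omega_2,S_2)$ with $S_2=O(\rho;\sigma)$.
\end{proposition}

\begin{proof}
We use two generations of tubes. The first cancels $S_1$, and the second cancels the slowly varying part of the error made by the first. Write $v^4$ for the functional $A\mapsto A(v)$. These functionals span $\cK^*$. Put $\ell=\sigma^{-1/(5n)}$, so that $\rho=\ell\sigma^{-4/n}$. Take a new maximal $\ell$-separated set $\{x_i\}$. Take functions $\chi_i=O(1;\ell^{-1})$, supported in $B(x_i,2\ell)$, with $\sum\chi_i^n=1$.

\emph{Step 1: the directions.} Let $A$ be good. Then the functionals $v^4$, with $v$ a regular zero of $A$, span the annihilator of $A$. To see this, recall that an irreducible real polynomial that changes sign divides every polynomial vanishing on its real zeros \cite[Theorem 4.5.1]{BCR}. If $A'\in\cK$ vanishes at the regular zeros, then $A$ divides the product of $A'$ with each partial derivative of $A$. Hence $A'$ is a multiple of $A$.

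Regular zeros persist when $A$ is perturbed. By compactness, we can choose unit zeros $v_1,\dots,v_{m-1}$ of $R_1(x_i)$, where $m=\dim\cK$, whose fourth powers are a uniformly non-degenerate basis of its annihilator. Choose also a unit vector $v_m$ with $R_1(x_i)(v_m)=\ell$.

On $B(x_i,2\ell)$ we have $\ip{S_1}{R_1(x_i)}=O(\ell)$, and all derivatives of this function are bounded. Hence $-S_1=\sum_js_jv_j^4$ there, with $s_j=O(1;\ell^{-1})$. Write $s_j=(s_j+C)-C$ with $C$ large, multiply by $\chi_i^n$ and take $n$th roots. We obtain
\begin{equation}\label{decomp}
-S_1=\sum_I\epsilon_Ih_I^nv_I^4,\qquad\epsilon_I=\pm1,\qquad h_I=O(1;\ell^{-1}).
\end{equation}
Each term is supported in one ball $B(x_i,2\ell)$, and $R_1(v_I)=O(\ell)$ on that ball. These indices $I$ form the first generation.

For the second generation we take, on each ball, both signs and a fixed set of unit vectors whose fourth powers are a basis of $\cK^*$. Their amplitudes will be chosen in step 5.

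\emph{Step 2: the profiles.} Apply lemma \ref{separate} to both generations at once, with the charts $\sigma y$ on the balls $B(x_i,2\ell)$. This is allowed because $\sigma/\Lambda$ is small. By lemma \ref{wave} and scaling, there are functions $b^\pm$ supported in the ball of radius $r$ in $\C^{n-1}$ with $\frac1n\int b^\pm Q_{n-1}(\partial^4b^\pm)=\pm1$.

Let $W_I$ be the sum of the translates of $b^{\epsilon_I}$ to the balls chosen for $I$. Put $G_I=\frac1nW_IQ_{n-1}(\partial^4W_I)$. This function has integral $\epsilon_I$ over each lattice cube. Compare it, cube by cube, with a smooth periodic partition of unity. This shows that $G_I-\epsilon_I$ is the divergence of a vector field that is $O(1;1)$. Define
\[
w_I=\sigma^{4/n-4}h_I(y)\,W_I(\sigma y'),\qquad w_2=\sum_Iw_I.
\]
The supports are disjoint, so $\Sigma(R_1,w_2)=\sum_I\Sigma(R_1,w_I)$.

\emph{Step 3: one family of tubes.} Drop the index $I$ and rotate so that $v=e_n$. Suppose that $h=O(M^{1/n};\nu)$, with $M\leq1$ and $1\leq\nu\leq\sigma$. Call a component of a stress \emph{axial} if one of its indices is $n$, and \emph{transverse} otherwise.

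A component of $\partial^4w$ with $j$ indices equal to $n$ has size $M^{1/n}\sigma^{4/n}(\nu/\sigma)^j$. For $j=0$ it equals $\sigma^{4/n}h\,(\partial^4W)(\sigma y')$, up to an error smaller by the factor $\nu/\sigma$. By (Q1) and (Q3), $\Sigma(R_1,w)-h^nG(\sigma y')v^4$ is a sum of terms with the following sizes.
\[
\begin{array}{c|c|c}
\text{factors of }R_1&\text{axial components}&\text{transverse components}\\ \hline
0&M\nu/\sigma&M(\nu/\sigma)^4\\
1&M^{1-1/n}\sigma^{-4/n}&M^{1-1/n}\sigma^{-4/n}\big(\nu/\sigma+\sup|R_1(v)|\big)\\
\geq2&\sigma^{-8/n}&\sigma^{-8/n}
\end{array}
\]
The middle entry of the last column holds for the following reason. The four indices $n$ either all belong to $R_1$, or one of them belongs to $\partial^4w$. In every term, a derivative in $y'$ costs a factor $\sigma$. In the axial terms, a derivative in $y_n$ costs only $\nu$.

For compactly supported $F$ we have
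\begin{equation}\label{trade}
\int(\partial_iF)\,f_{n\bar jk\bar l}=\int(\partial_nF)\,f_{i\bar jk\bar l},
\end{equation}
and the conjugate identity. So in an axial component, a transverse derivative of the right type can be traded for an axial one, modulo null stresses.

By step 2, $h^n(G(\sigma y')-\epsilon)$ is a $y'$-divergence of terms of size $M/\sigma$, plus a term of size $M\nu/\sigma$. Since $v^4$ has axial indices of both types, \eqref{trade} turns $h^n(G-\epsilon)v^4$ into axial terms of size $M\nu/\sigma$. We conclude that, modulo a null stress, $\Sigma(R_1,w)$ equals $\epsilon h^nv^4$ plus terms as in the table.

\emph{Step 4: the first generation.} Here $M=1$, $\nu=\ell^{-1}\leq\sigma^{1/15}$ and $R_1(v)=O(\ell)$. Note that $\rho\geq\sigma^{-7/5}$. All the transverse terms are $O(\rho;\sigma)$. The axial terms add up to a stress $T$ of size
\[
M_1=\max(\sigma^{-14/15},\sigma^{-4/n}).
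\]
For every $n\geq3$ we have
\begin{equation}\label{numbers}
M_1\sigma^{-7/15}\leq\rho,\qquad M_1^{1-1/n}\leq\sigma^{-4/(3n)}\leq\ell.
\end{equation}

Let $T^\flat$ be the convolution of $T$, in the variable $y'$, with a radial mollifier of radius $\sigma^{-8/15}$. Then $T^\flat=O(M_1;\sigma^{8/15})$, and it is supported in $B(x_i,3\ell)$.

Let $k$ be the suitably normalised Newtonian potential of the Dirac mass minus the mollifier. By Newton's theorem $k$ has compact support, and $\|\nabla k\|_{L^1}\leq C\sigma^{-8/15}$. Moreover
\[
T-T^\flat=\sum_{i<n}\partial_i(\partial_{\bar i}k*T)=\sum_{i<n}\partial_{\bar i}(\partial_ik*T).
\]
For each component, use the expression that matches the type of one of its axial indices, and apply \eqref{trade}. Modulo a null stress, $T-T^\flat$ then has size $M_1\sigma^{-8/15}\nu\leq M_1\sigma^{-7/15}$. By \eqref{numbers} it is $O(\rho;\sigma)$.

By \eqref{decomp}, the first generation therefore replaces $S_1$ by $\sum_IT_I^\flat+O(\rho;\sigma)$.

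\emph{Step 5: the second generation.} Decompose $-\sum_IT_I^\flat$ as in \eqref{decomp}, using the fixed basis and the constant $CM_1$ in place of $C$. This gives amplitudes $h_I=O(M_1^{1/n};\sigma^{8/15})$ for the second generation. With $M=M_1$ and $\nu=\sigma^{8/15}$, every entry of the table is $O(\rho)$, by \eqref{numbers}. The errors $O(\sigma^C\Lambda^{-1};\sigma)$ in \eqref{flat} are also $O(\rho;\sigma)$. All supports have bounded overlap, so the proposition follows from lemmas \ref{perturb} and \ref{null}.
\end{proof}

\section{The iteration}\label{seciter}
\begin{proof}[Proof of theorem \ref{thmmain}]
We return to the units of section \ref{secpert}. The inequality $\kappa>4/(n+\frac{21}{20})$ says exactly that we can choose $\gamma$ with
\[
\frac4{n\kappa}<\gamma<\frac{21}{5n(4-n\kappa)}.
\]
Note that $\gamma>1$. Let the next parameter be $\Lambda'=\Lambda\sigma^\gamma$, and define $K'$ and $\delta'$ from it. The ratios $\mu/\Lambda'$, $K\sigma^{4/n}/K'$ and $\delta\rho/\delta'$ are fixed negative powers of $\Lambda$. So we can fix $0<a<\kappa$ with
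\begin{equation}\label{gaps}
\mu\leq(\Lambda')^{1-a},\qquad K\sigma^{4/n}\leq K'(\Lambda')^{-2a},\qquad\delta\rho\leq\delta'(\Lambda')^{-a}.
\end{equation}
Next we choose $N$ large, then $\epsilon_0$ small, and finally $L$ large. Put $\Lambda_0=L^{1/3}$ and $\Lambda_{q+1}=\Lambda_q'$.

We construct smooth metrics $\omega_q=\omega_*+\ddb\phi_q$ and stresses $S_q$ such that
\begin{gather}
\int f\,e(\omega_q)=\int\ip{S_q}{\cL_{\omega_q}f}\ \text{ for all }f,\qquad\|\phi_q\|_{2+\alpha}\leq(1-2^{-q})\epsilon_0,\label{ind1}\\
\|\phi_q\|_{4+k}\leq K_q\Lambda_q^{k-a(k+1)},\qquad\|S_q\|_k\leq\delta_q\Lambda_q^{k-ak}\qquad(0\leq k\leq N).\label{ind2}
\end{gather}
For $q=0$ take $\phi_0=0$ and $S_0=\cR P$, with $P$ from proposition \ref{background}(a). This works because $\|S_0\|_k\leq C_k/L$ and $\delta_0\geq L^{-2/3}$.

Suppose that stage $q$ has been reached, and drop the index. To avoid losing derivatives, we first put $\tilde\phi=J_\Lambda\phi$ and $\tilde S=J_\Lambda S$. By \eqref{ind2}, these satisfy \eqref{start} with constants that do not depend on $q$.

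We check that $(\tilde\omega,\tilde S)$ is admissible. The form $\tilde e=e(\tilde\omega)-\cL_{\tilde\omega}^*\tilde S$ has integral zero. It involves at most six derivatives of $\tilde\phi$ and four of $\tilde S$. By \eqref{ind1} and \eqref{ind2},
\[
\|\tilde e\|_0\leq C_0\Lambda^{C-aN},\qquad\|\tilde e\|_k\leq C_k\Lambda^{C+k},
\]
where the exponent $C$ depends only on $n$. For large $N$, interpolation gives $\tilde e=O(\Lambda^{-40};\Lambda)$. The Green operator of $\hat\omega$ has norm $O(L^8)=O(\Lambda^{24})$ on $C^0$. So $\tilde e=\ddb u\wedge\hat\omega^{n-1}$ with $u=O(\Lambda^{-16};\Lambda)$, and $\int f\tilde e$ is negligible.

Now apply proposition \ref{prepare}, proposition \ref{cancel} and lemma \ref{exact}, in this order. We obtain $\phi_{q+1}=\tilde\phi+w_1+w_2$ and a stress $S_{q+1}$. They satisfy the identity in \eqref{ind1}, and
\[
\|\phi_{q+1}\|_{4+k}\leq C_kK\sigma^{4/n}\mu^k,\qquad\|S_{q+1}\|_k\leq C_k\delta\rho\,\mu^k\qquad(k\leq N).
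\]
By \eqref{gaps}, these bounds imply \eqref{ind2} at stage $q+1$ when $L$ is large.

Each change of potential made in this step, including the smoothing, has $C^{2+\alpha}$ norm at most $C\sigma^C\Lambda^{\kappa+\alpha-2}$. This is bounded by a fixed negative power of $\Lambda_q$. For large $L$ the changes add up to less than $2^{-q-1}\epsilon_0$. So all the intermediate metrics are controlled, and \eqref{ind1} holds at stage $q+1$. This completes the induction.

The metrics $\omega_q$ converge in $C^\alpha$ to a K\"ahler metric $\omega_\infty$. For every smooth $f$,
\[
\Big|\int f\,e(\omega_q)\Big|\leq C(L)\,\delta_qK_q\|f\|_4=C(L)\,\Lambda_q^{(n+1)\kappa-4}\|f\|_4\longrightarrow0.
\]
By theorem \ref{thmcont}, $e(\omega_\infty)=0$. So $\omega'=L^{-8}\omega_\infty$ solves the equation. It is as close as we wish to the original metric in $C^0$, provided that $\epsilon_0$ and the function $b$ of section \ref{secback} are small.
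\end{proof}

\section{Bando-Futaki invariants of H\"older metrics}\label{secBF}
Let $\omega$ again be the given smooth metric, and put $\lambda=\chi(X)/\int_X\omega^n$. For a holomorphic vector field $Y$, write $i_Y\omega$ as $\sqrt{-1}\,\bar\partial\theta$ plus a harmonic form. Up to a non-zero constant factor, the top Bando-Futaki invariant is
\[
\mathcal F_n(Y)=\int_X\theta\,\big(c_n(\omega)-\lambda\omega^n\big).
\]
Bando \cite{Ban} proved that it is the same for all smooth metrics in $[\omega]$. When $\omega$ is replaced by $\omega+\ddb\phi$, the function $\theta$ is replaced by $\theta+Y\phi$.

\begin{proof}[Proof of theorem \ref{thmrigid}]
Let $\omega+\ddb\phi$ be hcscK and of class $C^\alpha$. Put $\kappa=2-\alpha$. Since $(n+1)\kappa<3$, we can choose $s$ with $\max(2,n\kappa)<s<3-\kappa$. With $\phi_j$ as in section \ref{seccont}, put $\omega_j=\omega+\ddb\phi_j$ and $e_j=c_n(\omega_j)-\lambda\omega_j^n$.

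Apply \eqref{dyadic} to $J_{2^j}f$. On $f-J_{2^j}f$ use the pointwise bound $|\fc_j|\leq C2^{jn\kappa}$. This gives
\[
\Big|\int f(\fc_{j+1}-\fc_j)\Big|\leq C\big(2^{j(n\kappa-s)}+2^{j((n+1)\kappa-4)}\big)\|f\|_s.
\]
So the $e_j$ are bounded in the dual of $C^s$. By hypothesis they tend to zero on smooth functions.

The smooth functions $\theta+Y\phi_j$ converge in $C^s$, because $Y\phi\in C^{3-\kappa}$. Therefore $\mathcal F_n(Y)=\int(\theta+Y\phi_j)\,e_j$ tends to zero as $j\to\infty$. Since it does not depend on $j$, it vanishes.

For the last assertion, take the ruled surface of \cite{Pin,Som1} with a higher extremal metric that is not hcscK. Let $\theta$ be $c_2(\omega)/\omega^2$ minus its mean, and let $Y=\nabla^{1,0}\theta$. As observed in \cite{Som1}, $\mathcal F_2(Y)=\int\theta^2\omega^2\neq0$. On the product of this surface with $(\mathbb{CP}^1)^{n-2}$ we have $\mathcal F_n(Y)=2^{n-2}\mathcal F_2(Y)\neq0$.
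\end{proof}

\end{document}
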